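\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\BHP}{\mathsf{BHP}}
\newcommand{\ICRT}{\mathsf{ICRT}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\sech}{sech}

\title{Scaling limits of uniform quadrangulations\\ with a long boundary in high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider uniform quadrangulations with $n$ faces, perimeter $2\sigma$ and genus $g\to\infty$, in the range $\sqrt{ng}\lesssim\sigma\ll n$. We determine their local Gromov--Hausdorff limits around the root at all scales up to $\sqrt{\sigma/g}$, the scale at which the topology becomes visible. The limits form an explicit two-parameter family $\BHP_{\theta,\kappa}$. For $\kappa=0$ it reduces to the skew Brownian half-planes and the infinite continuum random tree of the planar theory. For $\kappa>0$ it consists of new random spaces with infinitely many ends, which we call branching Brownian half-planes.
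\end{abstract}

\section{Introduction}
This paper describes a large random quadrangulation near its boundary when the genus tends to infinity along with the size and the perimeter.

A quadrangulation with a boundary is a bipartite map on a closed orientable surface whose faces have degree four, except for one external face. The size is the number of the other faces. The perimeter is the degree of the external face, whose contour need not be simple. The root is an oriented edge having the external face on its left. We let $Q_n$ be uniform among rooted quadrangulations of size $n$, perimeter $2\sigma$ and genus $g$, where $\sigma=\sigma_n$ and $g=g_n$. We write $a^{-1}\cdot Q_n$ for this map with its graph distance divided by $a$, pointed at the origin of the root.

For $g=0$, Baur, Miermont and Ray~\cite{BMR} classified the limits of $a_n^{-1}\cdot Q_n$. When $\sigma\gg\sqrt n$, the non-compact ones are the Brownian half-planes $\BHP_\theta$ with skewness $\theta\ge0$ and the infinite continuum random tree $\ICRT$. For fixed $g$, Bettinelli and Miermont~\cite{BM} proved convergence to compact Brownian surfaces.

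Less is known when $g\to\infty$. For one-face maps, see~\cite{ACCR,JL}. Budzinski and Louf~\cite{BL} found the unrescaled local limit of triangulations with genus proportional to the size. Lions~\cite{Li} showed that long boundaries of total length $o(n)$ then lead to the hyperbolic half-planar maps of Angel and Ray~\cite{AR}, and he conjectured that a perimeter of order $n$ produces infinitely many infinite faces. In the continuum, Budzinski~\cite{Bu} built a hyperbolic Brownian plane from infinite near-critical triangulations. We know of no published Gromov--Hausdorff scaling limit for uniform quadrangulations of growing genus.

We obtain such limits throughout the range
\begin{equation}\label{H}
g\to\infty,\qquad \sqrt{ng}\lesssim\sigma\ll n ,
\end{equation}
with no further condition on the growth of $g$. The new limit spaces are glued from the continuum slices and quadrilaterals of~\cite{BM} along an infinite binary tree. The labels on this tree form a Markov chain governed by the function $2\sech^2x$. The single boundary of $Q_n$ appears in the limit as infinitely many boundary lines, which is a continuum counterpart of the picture conjectured by Lions.

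We use the bijections of~\cite{BDG,CMS,Be}. The difficulty is that the scheme of the encoding map has $4g$ vertices, whose labels interact along its cycles. We dominate the sum over schemes by a high moment of a cubic Gaussian polynomial and solve the associated variational problem exactly. We then show that the constraints on the number of faces, the size and the perimeter have subexponential cost. The link between high-order diagram sums and variational problems is Lipatov's argument~\cite{Lip,Sp}; a heuristic explanation through locally tree-like diagrams is recalled in~\cite{GJ}. Our moment estimate follows Borell~\cite{Bo}. Counting many disjoint copies of a pattern to absorb exponential errors is also how planarity is proved in~\cite{Li}.

Sections~\ref{s:def} and~\ref{s:main} contain the definitions and statements, Section~\ref{s:enc} the encoding, Section~\ref{s:aux} the analysis of the scheme, and Section~\ref{s:proofs} the main proofs.

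\subsection{Overview of the main results}
We write $x_n\ll y_n$ if $x_n/y_n\to0$, and $x_n\lesssim y_n$ if $x_n/y_n$ is bounded. The lists give the limit in law of $a_n^{-1}\cdot Q_n$ under~\eqref{H}.

\paragraph{The regime $\sigma\sim s\sqrt{ng}$, $s\in(0,\infty)$.}
Let $\eps\in(0,1/4)$ solve $s^2=\frac{5(1-4\eps)^2}{\eps(5-12\eps)}$.
\begin{mdframed}
\begin{itemize}
\item If $1\ll a_n\ll(n/g)^{1/4}$, the limit is $\BHP_0$.
\item If $a_n\sim\kappa\big(\frac{(5-12\eps)n}{45\eps g}\big)^{1/4}$, the limit is $\BHP_{\theta,\kappa}$ with $\theta=\kappa^2/(4\eps)$.
\end{itemize}
\end{mdframed}

\paragraph{The regime $\sqrt{ng}\ll\sigma\ll n$.}
\begin{mdframed}
\begin{itemize}
\item If $1\ll a_n\ll\sqrt{n/\sigma}$, the limit is $\BHP_0$.
\item If $a_n\sim2\sqrt{\theta n/(3\sigma)}$, the limit is $\BHP_\theta$.
\item If $\sqrt{n/\sigma}\ll a_n\ll\sqrt{\sigma/g}$, the limit is $\ICRT$.
\item If $a_n\sim\kappa\sqrt{\sigma/(3g)}$, the limit is $\BHP_{\infty,\kappa}$.
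\end{itemize}
\end{mdframed}
We do not treat perimeters $\sigma\ll\sqrt{ng}$ or $\sigma\gtrsim n$, nor scales $a_n\gg\sqrt{\sigma/g}$.

\section{Definitions}\label{s:def}
Graphs are viewed as length spaces with edges of length one. Convergence of pointed spaces is in the local Gromov--Hausdorff sense, as in~\cite{BMR}.

\subsection{Slices and quadrilaterals}
Take a path $v_0,\dots,v_\ell$, the \emph{floor}, and graft a plane tree to the left of each of $v_0,\dots,v_{\ell-1}$. Give the vertices integer labels which change by at most $1$ along tree edges and by at least $-1$ along each step of the floor. List the corners from $v_0$ to $v_\ell$, going around the trees. Append to $v_\ell$ a chain of new vertices whose labels decrease one by one, down to the minimal label minus one. Join every corner but the last to the next corner whose label is one less or, if there is none, to the new vertex with that label. After erasing the floor edges and tree edges, we obtain a \emph{slice}.

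If the floor increments lie in $\{-1,0,1\}$, we may repeat the construction on the other side, with the floor reversed. This gives a \emph{quadrilateral}. Both objects are called \emph{pieces}; a slice has one \emph{side} and a quadrilateral has two. The \emph{width} is $\ell$, the \emph{tilt} is the label increment from $v_0$ to $v_\ell$, and the \emph{area} of a side is its number of tree edges.

The chain of a side $e$ ends at the \emph{apex}, whose label is denoted by $m_e$. Two geodesics lead to the apex: $\gamma_e$ follows the arcs from the first corner, and $\xi_e$ is the chain. We parametrize both by the label.

\begin{thm}[{\cite[Section 2.5]{BM}}]\label{t:BM}
Let $b\to\infty$. Consider a uniform slice, or a uniform quadrilateral, of width $\sim\frac32Lb^2$ and tilt $(\Delta+o(1))b$, whose sides have areas $\sim\frac98A_eb^4$, where $L,A_e>0$. With distances divided by $b$, it converges in law in the Gromov--Hausdorff sense, jointly with the geodesics $\gamma_e,\xi_e$ and their origins. The limit is the continuum piece with parameters $(L,\Delta,(A_e))$. In it, almost surely, $\gamma_e$ and $\xi_e$ meet only at the apex, and geodesics of opposite sides meet only at the two ends of the floor.
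\end{thm}

The rescaled floor labels converge to a Brownian bridge, so in the limit $m_e$ is strictly below the labels of both ends of the floor.

We also need \emph{degenerate} pieces. A degenerate slice of width $L$ and tilt $\Delta$ is the real tree coded by a Brownian bridge $f$ on $[0,L]$ with variance parameter $3$ and increment $\Delta$. Its distance is $f(s)+f(t)-2\min_{[s,t]}f$, its apex is the minimizer of $f$, and $\gamma_e,\xi_e$ start from $0$ and $L$. A degenerate quadrilateral is a point.

In every piece, the label of a point $z$ is $\min_e(m_e+d(z,\text{apex of }e))$, a $1$-Lipschitz function. We attach to each apex a half-line, the \emph{tail}, along which the label decreases to $-\infty$. It prolongs both $\gamma_e$ and $\xi_e$.

\subsection{Gluing along a scheme}
A \emph{scheme} is a cubic graph with a cyclic order at each vertex and with two kinds of edges: oriented \emph{boundary} edges and unoriented \emph{interior} edges. An interior vertex has three interior half-edges. A boundary vertex has, in this cyclic order, an incoming boundary half-edge, an interior one and an outgoing boundary one. The boundary edges thus bound certain faces, the \emph{holes}. The other faces are \emph{main faces}. A boundary edge has one side in a main face and an interior edge has two. We allow a root $\rho$, which is an extra vertex subdividing a boundary edge.

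Suppose that the vertices have labels $x_v$, that each boundary edge carries a slice and that each interior edge carries a quadrilateral, with the matching labels at the ends of the floor. Whenever a side $e'$ follows a side $e$ around a main face, at a vertex $v$, we identify $\xi_e(x)$ with $\gamma_{e'}(x)$ for all $x\le x_v$. This ray is a \emph{seam}. The \emph{gluing} is the resulting quotient metric space, in which the distance is the infimal length of a chain that moves inside pieces and jumps across seams at no cost. Labels are $1$-Lipschitz and vary at unit speed along seams. Hence
\begin{equation}\label{once}
\text{it suffices to use chains that jump across each seam at most once.}
\end{equation}

\subsection{The branching Brownian half-planes}\label{s:limit}
Let $k_\eps(x)=e^{-|x|/\sqrt\eps}/(2\sqrt\eps)$, the kernel of $(1-\eps\partial^2)^{-1}$, and let $k_0=\delta_0$. Let $\pi$ be the law of $(y,\zeta)$, where $y$ is standard exponential and, given $y$, $\zeta$ is centered Gaussian with variance $2y$. Then $\zeta$ has density $k_1$. For $\eps\in[0,1/4)$, put
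\[
X_*(x)=2\sech^2x,\qquad \psi_*(x)=\sqrt{2(1-4\eps)}\,\sech x .
\]
Differentiating twice shows that
\begin{equation}\label{EL}
\psi_*=k_1*(X_*\psi_*),\qquad X_*=k_\eps*(\psi_*^2+3\eps X_*^2).
\end{equation}

We grow a random infinite tree-shaped scheme $\cT_\eps$, whose edges carry marks $(y,\zeta)$. The root has a label with density $\frac12\sech^2$, one outgoing and one incoming boundary edge. Edges are then completed independently, as follows.
\begin{itemize}
\item A boundary edge leaving a vertex of label $x$ ends at a boundary vertex of label $x'=x+\zeta$. The mark has density $X_*(x')\psi_*(x')/\psi_*(x)$ with respect to $\pi$.
\item An interior edge leaving a vertex of label $x$ ends at a vertex of label $x'=x+\sqrt\eps\,\zeta$. This is a boundary vertex with density $\psi_*(x')^2/X_*(x)$, and an interior vertex with density $3\eps X_*(x')^2/X_*(x)$, with respect to $\pi$.
\end{itemize}
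By~\eqref{EL} these are probability kernels. Each new vertex has two further edges, whose types are dictated by the definition of a scheme.

Let $\theta=1/(4\eps)\in(1,\infty]$. Give each boundary edge the width $L=2y/3$ and each interior edge the width $L=2\eps y$. If $\eps>0$, give the sides independent areas, distributed as the hitting time of $-L$ by a Brownian motion with drift $-\theta$, and place independent continuum pieces with these parameters on the edges. If $\eps=0$, use independent degenerate pieces.

\begin{defn}
The space $\BHP_{\theta,1}$ is the gluing of these pieces along $\cT_\eps$, pointed at $\rho$. For $0<\kappa^2<\theta\le\infty$ we set $\BHP_{\theta,\kappa}=\kappa^{-1}\cdot\BHP_{\theta/\kappa^2,1}$. Finally, $\BHP_{\theta,0}=\BHP_\theta$ and $\BHP_{\infty,0}=\ICRT$ are the spaces of~\cite{BMR}.
\end{defn}

\section{Main results}\label{s:main}
Given a scaling factor $a_n$, there is a unique solution $\theta_n>\kappa_n^2>0$ of
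\begin{equation}\label{param}
\theta_n-\kappa_n^2=\frac{3a_n^2\sigma}{4n},\qquad
\kappa_n^2(5\theta_n-3\kappa_n^2)=\frac{45a_n^4g}{4n}.
\end{equation}
Under~\eqref{H}, $\kappa_n$ is of order $a_n\sqrt{g/\sigma}$ and $\limsup\kappa_n^2/\theta_n<1$.

\begin{thm}\label{t:main}
Assume~\eqref{H} and $a_n\to\infty$. If $(\theta_n,\kappa_n)\to(\theta,\kappa)\in[0,\infty]\times[0,\infty)$, then
\[
a_n^{-1}\cdot Q_n\longrightarrow\BHP_{\theta,\kappa}
\]
in distribution for the local Gromov--Hausdorff topology.
\end{thm}

If $1\ll a_n\lesssim\sqrt{\sigma/g}$, every subsequence has a further subsequence to which the theorem applies. So there are no other limits at these scales. Solving~\eqref{param} gives the two lists of the introduction.

\begin{thm}\label{t:ends}
For $\kappa>0$, $\BHP_{\theta,\kappa}$ is almost surely a boundedly compact length space with infinitely many ends.
\end{thm}

The non-compact planar limits in~\cite{BMR} have one end, so these spaces are not among them.

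\begin{remark}
The kernels defining $\cT_\eps$ still make sense at $\eps=1/4$, where the root's boundary line is the only one. We expect the resulting space to be the limit for $\sqrt{n/g}\ll\sigma\ll\sqrt{ng}$, and to be the continuum version of the hyperbolic maps of~\cite{AR}. We prove neither statement.
\end{remark}

\section{Encoding of quadrangulations with a boundary in genus $g$}\label{s:enc}
\subsection{Labeled maps and their schemes}
We recall the bijection of~\cite{BDG,CMS}, in the form given in~\cite{Be} and~\cite[Section 2]{BM}. Quadrangulations with a distinguished vertex $v_*$ correspond to maps $\m$ of genus $g$ with $n+\sigma$ edges and two faces, a main face and a hole of degree $\sigma$, such that no edge has the hole on both sides. The vertices of $\m$ have integer labels, defined up to translation. Labels change by at most $1$ along the $n$ edges not incident to the hole, and by at least $-1$ along the other edges, traversed around the main face. To recover the quadrangulation, one joins each corner of the main face to the next corner whose label is one less, or to $v_*$ if there is none. The corners of the hole correspond to the upper ends of the $\sigma$ boundary edges along which the distance to $v_*$ decreases.

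The number of vertices of $Q_n$ is deterministic. Reflecting the surface and reversing the root exchanges increasing and decreasing boundary edges and preserves their upper ends. After moving the base point by a distance at most $1$, we may therefore assume that $Q_n$ is encoded by a uniform $\m$ rooted at an edge of its hole, and pointed at the origin $\rho$ of this edge.

Deleting leaves repeatedly turns $\m$ into its \emph{core}. Suppressing the vertices of degree two almost gives a scheme. At any vertex which is not of one of the two permitted kinds, we pull away each corner of the hole with a new interior edge of length zero. We then split what remains of the vertex into a binary tree of such edges, or suppress it if it has degree two. We fix one such \emph{resolution} for each core. It is a connected scheme with one hole and one main face, so by Euler's formula it has
\[
N=4g
\]
vertices. Each of its edges $e$ carries a labeled path with $\ell_e\ge0$ steps and total increment $\Delta_e$.

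Let $S_1$ and $S_2=\sigma$ be the total lengths of the interior and boundary edges. The core has $S=\sigma+2S_1$ corners in the main face. Given the core, the trees grafted at these corners form a uniform labeled forest with $S$ trees and $n-S_1$ edges, and the root is uniform along the hole.

Each edge of the scheme, with its trees, defines a piece. Labels never drop by more than one along the contour. So the vertex of label $x$ in the added chain of a side stands for the first corner of label $x$ after that side, and this is the corner with which the seams identify it. Consequently
\begin{equation}\label{glue}
\text{the gluing of the pieces is $Q_n$ with a half-line attached at $v_*$.}
\end{equation}

\subsection{A reference measure}
\begin{mdframed}
\textbf{The usual setting.} We assume~\eqref{H} and set $b=a_n/\kappa_n$ and $\eps_n=\kappa_n^2/(4\theta_n)$. Neither depends on $a_n$, and~\eqref{param} becomes
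\begin{equation}\label{b}
\sigma=\frac{15(1-4\eps_n)}{5-12\eps_n}\,gb^2,\qquad n=\frac{3\eps_nb^2\sigma}{1-4\eps_n}.
\end{equation}
In particular $\eps_nb^2\to\infty$. Passing to a subsequence, we assume $\eps_n\to\eps\in[0,1/4)$. Put
\[
\bar S_1=\frac{2\eps_n\sigma}{1-4\eps_n},\qquad t=\frac{n-\bar S_1}{n+\sigma+\bar S_1},\qquad u=1-b^{-2},
\]
so that $1-t\sim1/(3\eps_nb^2)$. The mark $(y_e,\zeta_e)$ of an edge is $((1-u)\ell_e,\Delta_e/b)$ for a boundary edge and $((1-t)\ell_e,\Delta_e/(\sqrt{\eps_n}\,b))$ for an interior edge. Positive constants $c,C$ do not depend on $n$.
\end{mdframed}

A scheme is \emph{named} if its vertices are numbered and each interior vertex has a distinguished half-edge. Let $N_1$ be the number of interior vertices, and let $\cS_g$ be the set of connected named schemes of genus $g$ with one hole and one main face. Let $q(j)=2^{-j-2}$ for $j\ge-1$. To an element of $\cS_g$ with labeled paths on its edges, labels being taken up to translation, we give the weight
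\[
\mu=\Big(\frac{1-u}{3(1-t)}\Big)^{N_1}\prod_{e\text{ interior}}(1-t)(t/3)^{\ell_e}\prod_{e\text{ boundary}}\Big((1-u)u^{\ell_e}\prod_{\text{steps }j\text{ of }e}q(j)\Big).
\]
Here $S_2$ is not constrained. Let $\hat\P$ be $\mu$ normalized by its total mass $|\mu|$, and let $\P$ be the law of the resolved core of $\m$, named uniformly at random. With $B$ binomial of parameters $2n+\sigma$ and $t/(1+t)$, put
\[
\Psi=\mathbf 1_{\{S_2=\sigma\}}\,\frac S\sigma\,\sqrt n\;\beta(n-S_1),\qquad \beta(j)=\mathrm{Prob}(B=j).
\]

\begin{lemma}\label{l:ref}
Let $\cA_+$ be the event that all $\ell_e\ge1$. For every event $\cA$,
\[
\P(\cA)\le\hat\E[\Psi;\cA]\big/\hat\E[\Psi;\cA_+].
\]
Moreover $\Psi\le C$. If $S_2=\sigma$ and $|S_1-\bar S_1|\le\eta\eps_nb^2N$ with $\eta\le1$, then $\Psi\ge ce^{-C\eta^2N}$.
\end{lemma}
\begin{proof}
A core can be completed by a forest in $3^{n-S_1}\frac S{2n+\sigma}\binom{2n+\sigma}{n-S_1}$ ways. The steps along the hole sum to zero, so on $\{S_2=\sigma\}$ the weight $\mu$ is a constant times $3^{-N_1}(t/3)^{S_1}$. Thus $\mu\Psi$ is proportional to $3^{-N_1}$ times the number of completions. The probability of a core is proportional to this number divided by its number of automorphisms. Its resolution has $N!\,3^{N_1}/|\mathrm{Aut}|$ namings, and the automorphisms of the resolution inject into those of the core. Hence $\P$ is at most a constant times $\mu\Psi$, with equality on $\cA_+$. This proves the first claim.

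We have $\E B=n-\bar S_1$. The remaining claims follow from Gaussian upper and lower bounds on $\beta$, using $\bar S_1\lesssim\sigma$, $\sqrt n\lesssim\sigma$ and $n\ge c\eps_nb^4N$.
\end{proof}

Let $G(x)$ be the total weight of the paths with increment $x$ on one edge. Summing the geometric series in Fourier space gives
\begin{align}
G(x)&=\frac{1-\omega}{1+\omega}\,\omega^{|x|} &&\text{(interior edge),}\notag\\
G(x)&=b^{-2}\mathbf 1_{\{x=0\}}+\frac u{2b}(1\pm b^{-1})^{-x-1}&&\text{(boundary edge).}\label{G}
\end{align}
Here $\omega<1$ solves $\omega+1+\omega^{-1}=3/t$, so that $1-\omega\sim1/(\sqrt{\eps_n}\,b)$, and the sign is $+$ exactly when $x\ge0$. Thus there is $\delta_n\to0$ such that, with $k=k_{\eps_n}$ or $k=k_1$ according to the type,
\begin{equation}\label{kern}
e^{-\delta_n}k(e^{\delta_n}x'/b)\le bG(x)\le e^{\delta_n}k(e^{-\delta_n}x'/b)\qquad\text{whenever }|x'-x|\le1 .
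\end{equation}
The empty path carries a proportion $o(1)$ of $G(0)$, so $\hat\P(\cA_+)\ge e^{-o(N)}$.

\section{Auxiliary results}\label{s:aux}
We work in the usual setting. The goal of this section is Proposition~\ref{p:local}, the convergence of the scheme to $\cT_\eps$.

\subsection{A variational problem}
For $h=(X,\psi)$, with $X$ real and $\psi$ complex, defined on the line or on a circle, let
\[
\|h\|^2=\int\big(X^2+\eps X'^2+2|\psi|^2+2|\psi'|^2\big),\qquad F(h)=\int\big(X|\psi|^2+\eps X^3\big).
\]
Put $h_*=(X_*,\psi_*)$, and
\[
w_1=\int X_*\psi_*^2=\tfrac{16}3(1-4\eps),\qquad w_2=\eps\int X_*^3=\tfrac{128}{15}\eps,\qquad w=w_1+w_2 .
\]
Then $F(h_*)=w$ and $\|h_*\|^2=3w$. We write $\hat h=h_*/\sqrt{3w}$ and $F_*=F(\hat h)=(27w)^{-1/2}$. By \emph{symmetries} we mean translations, a change of sign of $X$ and a constant phase in $\psi$.

\begin{lemma}\label{l:var}
On the line, $|F(h)|\le F_*\|h\|^3$, and $\hat h$ is the only unit vector achieving equality, up to symmetries. If $h_j$ are unit vectors on circles of lengths $L_j\to\infty$ and $\liminf|F(h_j)|\ge F_*$, then, up to symmetries, the distance from $h_j$ to the periodization of $\hat h$ tends to $0$.
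\end{lemma}
\begin{proof}
By Sz.-Nagy~\cite{Na}, the ratios $\int|f|^3/(\|f\|_2^{5/2}\|f'\|_2^{1/2})$ and $\int|f|^4/(\|f\|_2^3\|f'\|_2)$ are maximal exactly at the multiples of translates and dilates of $\sech^2$ and of $\sech$, respectively. By homogeneity, assume $\int X^2=\int X_*^2=16/3$. Put
\[
P=\frac1{w_1}\int(|\psi|^2+|\psi'|^2),\qquad E=\frac{15}{64}\int X'^2 .
\]
Both equal $1$ at $h_*$, and $E$ is only needed if $\eps>0$. The second extremal property and the arithmetic-geometric inequality give $\|\psi\|_4^2\le P\|\psi_*\|_4^2$. By Cauchy--Schwarz and the first extremal property,
\[
|F(h)|\le w_1P+w_2E^{1/4}\le w_1P+w_2(3+E)/4=:Y .
\]
On the other hand $\|h\|^2=2Y+w\ge3Y^{2/3}w^{1/3}$. This is the inequality. Equality forces $P=1$, $\psi=\psi_*$ up to symmetries, and $X$ proportional to $|\psi|^2$.

For the last claim, choose a unit interval on which the local norm of $h_j$ is $O(L_j^{-1/2})$, and cut the circle there using a cutoff function. Since $F$ is Lipschitz on the unit ball, uniformly in $L_j\ge1$, we obtain a maximizing sequence on the line, still denoted by $h_j$. As $|F(h)|\le C(\|\psi\|_\infty+\eps\|X\|_\infty)$ on the unit ball, a subsequence of translates has a weak limit $h\ne0$. By local compactness of $H^1$ in $L^\infty$, we have $F(h_j)=F(h)+F(h_j-h)+o(1)$. Hence $1\le\|h\|^3+(1-\|h\|^2)^{3/2}$, which forces $\|h\|=1$. The convergence is therefore strong and $h$ is a maximizer.
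\end{proof}

\subsection{High moments of Gaussian polynomials}
If $H$ is a polynomial of degree at most $d$ in a Gaussian field, $H(h)$ denotes its homogeneous part of degree $d$ evaluated at a Cameron--Martin vector $h$.

\begin{lemma}\label{l:gauss}
Let $F_n\to F$ and $H_n\to H$ in $L^2$ be polynomials of degrees at most $3$ and $d\ge1$, with $F_n$ real. Let $i/N\to\alpha>0$ and $j/N\to\alpha'$, and put $D=3i+dj$. Then
\[
\E\big[|F_n|^i|H_n|^j\big]\le(D/e)^{D/2}\Big(\sup_{\|h\|\le1}|F(h)|^\alpha|H(h)|^{\alpha'}+o(1)\Big)^N .
\]
If $N$ is even and $\|h\|=1$, then $\E[F_n^N]\ge(3N/e)^{3N/2}|F(h)|^Ne^{-o(N)}$.
\end{lemma}
\begin{proof}
Fix $\eta>0$. Let $Z$ be a finite-dimensional projection of the field, and put $F'=\E[F\mid Z]$ and $H'=\E[H\mid Z]$. Hypercontractivity~\cite[Chapter 5]{Ja} says that $\|Y\|_p\le p^{d/2}\|Y\|_2$ for $p\ge2$ and polynomials $Y$ of degree at most $d$. So we can choose $Z$ such that
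\[
U=(|F_n-F'|/\eta)^{1/3}+(|H_n-H'|/\eta)^{1/d}
\]
satisfies $\|U\|_p\le\sqrt p/2$ for all large $n$ and $p$. The leading parts of $F'$ and $H'$ are $F(Z)$ and $H(Z)$. Hence, with $V=\max(|Z|,U+C_\eta)$,
\[
|F_n|\le(|F(Z/V)|+2\eta)V^3,\qquad |H_n|\le(|H(Z/V)|+2\eta)V^d .
\]
Since $1/2<e^{-1/2}$, we have $\E V^D\le(D/e)^{D/2}e^{o(N)}$. Letting $\eta\to0$ gives the upper bound.

For the lower bound, apply Jensen's inequality conditionally on the standard Gaussian coordinate along $h$. The conditional expectation of $F_n$ is a cubic polynomial in this coordinate, with convergent coefficients and limiting leading coefficient $F(h)$.
\end{proof}

\subsection{Counting schemes}
Give a named scheme with $N$ vertices and real labels the density
\[
\eps_n^{N_1}\prod_{e\text{ interior}}k_{\eps_n}(\Delta_e)\prod_{e\text{ boundary}}k_1(\Delta_e),
\]
and put $\zeta_e=\Delta_e/\sqrt{\eps_n}$ or $\zeta_e=\Delta_e$ according to the type. We use three versions of this measure.
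\begin{itemize}
\item $\nu^g$: the scheme is in $\cS_g$ and the labels are taken up to translation.
\item $\nu^{[L]}$: the scheme is arbitrary, possibly disconnected, and the labels are in $[-L,L]$.
\item $\nu^L$: the scheme is arbitrary and the labels are in $\R/L\mathbb Z$. We sum over all real increments $\Delta_e$ compatible with the labels.
\end{itemize}
For $L\ge1$ and events depending only on the scheme and the increments, reduction of the labels gives $\nu^g\le\nu^L$ and $\nu^{[L]}\le\nu^{3L}$.

On the circle $\R/L\mathbb Z$, let $X=(1-\eps_n\partial^2)^{-1/2}W$ and $\psi=(1-\partial^2)^{-1/2}W'$, where $W$ and $W'$ are independent real and complex white noises. Put $F_n=\int(X|\psi|^2+\eps_nX^3)$. Wick's formula gives $|\nu^L|=\E[F_n^N]$: interior half-edges correspond to $X$, and outgoing and incoming ones to $\psi$ and $\bar\psi$.

The variables $F_n$ converge in $L^2$. If $\eps=0$, the limit is $\int|\psi|^2dW$, since $\|\eps_n\int X^3\|_2=O(\eps_n^{1/2})$. In all cases the Cameron--Martin norm and the leading part of the limit are $\|h\|$ and $F(h)$ above. The same statements hold for $\nu^{[L]}$, with fields on the line and the integral over $[-L,L]$. Put
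\[
Z_N=(3N/e)^{3N/2}F_*^N .
\]

A \emph{pattern} is a connected fragment of a scheme, with $m$ vertices, of which $m_1$ are interior, some internal edges and some dangling half-edges. Let $f\ge0$ be a bounded continuous function of the $\zeta_e$ on the internal edges. We let $A_f$ be the sum of $f$ over all embeddings of the pattern in the scheme. For a tree pattern, define
\begin{equation}\label{tau}
H_f(X,\psi)=(3\eps)^{m_1}\int E\Big[f\prod_{\text{dangling}}\Phi(x+x_v)\Big]dx,\qquad \tau_f=\frac{H_f(h_*)}w .
\end{equation}
Under $E$ the internal edges have independent marks of law $\pi$ and increments $\sqrt\eps\,\zeta_e$ or $\zeta_e$. The label $x_v$ of the vertex carrying the dangling half-edge is measured from a fixed vertex of the pattern. The field $\Phi$ is $X$, $\psi$ or $\bar\psi$ according to the type of this half-edge. Thus $H_f$ has degree $m+2$.

\begin{prop}\label{p:upper}
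Let $N\to\infty$ along any sequence, and let $\eta>0$.
\begin{enumerate}
\item[(a)] For each tree pattern and each $f$ there is $c>0$ such that, for all large $L$ and $n\ge n_0(L)$, we have $\nu^L(A_f\ge(\tau_f+\eta)N)\le e^{-cN}Z_N$.
\item[(b)] For all $L,D,R$ and large $n$, the schemes having more than $\eta N$ cycles of length at most $D$ have $\nu^L$-mass at most $e^{-RN}Z_N$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume first $\eps>0$. Let $H_n$ be~\eqref{tau} evaluated at the random fields, with $\eps_n$ in place of $\eps$. The fields are continuous in every $L^p$, so $H_n$ converges in $L^2$.

Let $j=\lfloor\delta N\rfloor$ with $\delta$ small. An embedding meets a bounded number of others. Hence the sum of the products of $f$ over ordered $j$-tuples of vertex-disjoint embeddings is at least $(A_f-Cj)_+^j$. By Wick's formula,
\begin{equation}\label{wick}
\int(A_f-Cj)_+^j\,d\nu^L\le N^{mj}\,\E\big[|H_n|^j|F_n|^{N-mj}\big].
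\end{equation}

Let $F_L$ be the larger of $F_*$ and the supremum of $|F|$ over the unit ball on $\R/L\mathbb Z$. By Lemma~\ref{l:var}, $F_L\to F_*$. The form $H_f$ is bounded and Lipschitz on the unit ball, uniformly in $L$, and $|H_f|$ is invariant under symmetries. So, given $\eta'>0$, there is $r>0$ such that for large $L$, every $h$ in the unit ball satisfies $|H_f(h)|\le H_f(\hat h)+\eta'$ or $|F(h)|\le(1-r)F_*$. Therefore, for small $\delta$ and all large $L$,
\[
\sup_{\|h\|\le1}|H_f(h)|^\delta|F(h)|^{1-m\delta}\le(H_f(\hat h)+\eta')^\delta F_L^{1-m\delta}.
\]
The total degree in~\eqref{wick} is $D'=3N-2(m-1)j$, and $(D'/e)^{D'/2}\le(3N/e)^{3N/2}D'^{\,-(m-1)j}$. By homogeneity, $H_f(\hat h)=3^{m-1}F_*^m\tau_f$. For small $\eta'$ and $\delta$, Lemma~\ref{l:gauss} thus bounds~\eqref{wick} by
\[
Z_N\,(F_L/F_*)^N\big((\tau_f+\eta/2)N\big)^je^{o(N)}.
\]
Take $C\delta<\eta/4$, apply Markov's inequality, and then take $L$ large. This proves (a).

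For a pattern with exactly one cycle, \eqref{wick} holds with $f=1$ and with one more factor in $H_n$, namely the periodized kernel of an edge closing the cycle. This kernel is bounded and continuous. Now $H_n$ has degree $m$, so~\eqref{wick} is at most $C^NZ_N$. Markov's inequality gains a factor $(\eta N/2)^{-j}$, which proves (b).

Let now $\eps=0$. For the pattern consisting of one interior vertex, $H_n\to0$ in $L^2$. The argument above shows that $\nu^L(N_1\ge\eta N)\le e^{-RN}Z_N$ for every $R$ and large $n$. So we may disregard embeddings that contain or are adjacent to an interior vertex.

We extend any other embedding along its dangling interior half-edges. This gives a pattern with neither interior vertices nor dangling interior half-edges. Its $H_n$ involves only $\psi$, and hence converges in $L^2$. If the extension contains a cycle, we keep a spanning subgraph that has one cycle and contains all its interior edges, and we use a boundary edge to close the cycle. If it is a tree, the extension does not change $\tau_f$, because $X_*=\psi_*^2$. The previous arguments now give (b), and then (a).
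\end{proof}

The next bound shows that prescribing the topology has subexponential cost.

\begin{prop}\label{p:lower}
For $N=4g$, we have $|\nu^g|\ge e^{-o(N)}Z_N$.
\end{prop}
\begin{proof}
Fix a small $\eta>0$, then a large $L$, then a small $\delta>0$. Put $J=\lfloor\delta N\rfloor$ and $N'=N-2J$. Consider $\nu^{[L]}$ on schemes with $N'$ vertices. If $\eps=0$, we keep only schemes without interior vertices; this removes the term $\eps_nX^3$ from $F_n$ and does not change its limit. By Lemma~\ref{l:gauss} at $\hat h$, the mass is at least $e^{-\eta N}Z_{N'}$.

We have $w_2/w<1$, so Proposition~\ref{p:upper}(a) lets us discard the schemes without boundary vertices. A face of degree at most $D$ contains a cycle of length at most $D$, and there are at most $3N/D$ longer faces. By Proposition~\ref{p:upper}(b), we may thus also assume that there are $o(N)$ faces.

Call an edge \emph{flexible} if it is a boundary edge or if $\eps>0$. The kernel of a flexible edge is bounded above and below on $[-2L,2L]$. At least half of the sides of any main face belong to flexible edges.

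\emph{Merging the holes.} Choose one edge on each hole and permute the heads of these edges cyclically. This leaves one hole and $\varphi=o(N)$ main faces. The density changes by a factor $e^{o(N)}$. The operation is undone once the modified edges are known, so it is at most $e^{o(N)}$-to-one.

\emph{Merging the main faces.} An \emph{insertion} subdivides two flexible edges and joins the two new vertices by an interior edge, attached on prescribed sides. We number new vertices in their order of creation. Integrating their labels over $[-L,L]$ multiplies the weight by at least $c_L>0$. An insertion between different main faces merges them. Starting from one main face, we absorb the others one at a time. At step $i$ the growing face has at least $i$ flexible sides, and $\varphi-i$ faces remain. Since $\varphi=o(N)$, there are at least
\[
((\varphi-1)!)^2\ge N^{2(\varphi-1)}e^{-o(N)}
\]
ways to do this. The result has one main face and is therefore connected.

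\emph{Adjusting the genus.} By Euler's formula the number of vertices is now a multiple of $4$, so $J-\varphi+1$ is even. We make this many further insertions, two at a time. Choose four sides of distinct flexible edges, in cyclic order around the main face, and join the first to the third and the second to the fourth. This preserves the number of faces and can be done in at least $cN^4$ ways.

We end in $\cS_g$, and the outcome determines the sequence of insertions. The outcomes thus have total weight at least $(cc_L)^JN^{2J}e^{-\eta N-o(N)}Z_{N'}$. In each of them the vertices $N'+2i-1$ and $N'+2i$ are adjacent, for all $i\le J$. A uniform renumbering of a scheme has this property with probability at most $(3/N')^J$. Since the measure is invariant under renumbering, the elements of $\cS_g$ with labels in $[-L,L]$ have mass at least
\[
(cc_L)^JN^{3J}e^{-\eta N-o(N)}Z_{N'}\ge(c'c_L)^Je^{-\eta N-o(N)}Z_N .
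\]
Passing to labels up to translation loses a factor at most $2L$. Let $\delta\to0$ and then $\eta\to0$.
\end{proof}

\subsection{Convergence of the scheme}
We return to the discrete model. We now let $f$ depend on the full marks $(y_e,\zeta_e)$, and define $\tau_f$ by the same formula~\eqref{tau}.

\begin{prop}\label{p:lln}
For every tree pattern, every bounded continuous $f\ge0$ and every $\eta>0$, the events
\[
|A_f-\tau_fN|>\eta N,\qquad |S_1-\bar S_1|>\eta\eps_nb^2N,\qquad |S_2-\sigma|>\eta b^2N
\]
have probability at most $e^{-cN}$ for large $n$, under both $\hat\P$ and $\P$. So does the event that there are more than $\eta N$ cycles of length at most $D$.
\end{prop}
\begin{proof}
\emph{Step 1: patterns under $\hat\P$.} We compare sums over integer labels with integrals, using~\eqref{kern}. This gives
\begin{equation}\label{mass}
|\mu|=e^{o(N)}b^{-N/2-1}|\nu^g| .
\end{equation}
It also shows that the law of the scheme and of the $\zeta_e$ is at most $e^{o(N)}$ times $\nu^g/|\nu^g|$, up to changing each $\zeta_e$ by $o(1+|\zeta_e|)$. Propositions~\ref{p:upper} and~\ref{p:lower} then give the statement on cycles. They also give the upper deviation bound for $A_f$ when $f$ depends only on the $\zeta_e$. The small change of the $\zeta_e$ is handled by uniform continuity on compact sets, together with the bound for a continuous function detecting large $|\zeta_e|$.

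Given the scheme and its labels, the lengths are independent. By the local central limit theorem, the conditional law of $y_e$ converges to $\pi(dy\mid\zeta_e)$, locally uniformly in $\zeta_e$. Changing one length changes $A_f$ by $O(1)$. The bounded differences inequality therefore extends the upper bound to all $f$.

Consider the finitely many tree patterns that can occur as the ball of a fixed radius around a vertex. By~\eqref{EL}, their limiting frequencies, taken with $f=1$, add up to $w_1/w$ for boundary vertices and $w_2/w$ for interior vertices. The total is $1$, and all but $\eta N$ vertices have a tree as their ball. So the upper bounds for these frequencies imply the matching lower bounds. Applying the upper bound to $\sup f-f$ gives the lower bound for $f$. Any other tree pattern is treated by summing over its extensions to a ball.

\emph{Step 2: lengths under $\hat\P$.} Apply Step 1 to single edges and to truncations of $f=y$. Since $\int y\,\pi(dy,\cdot)$ has density $k_1*k_1$, equation~\eqref{EL} gives, up to an arbitrarily small error and with exponentially high probability,
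\begin{equation}\label{len}
\frac{(1-u)S_2}N\ge\frac1w\int\psi_*^2=\frac{15(1-4\eps)}{4(5-12\eps)},\qquad
\frac{(1-t)S_1}N\ge\frac1{2w}\int X_*^2=\frac5{2(5-12\eps)} .
\end{equation}
By~\eqref{b}, these constants are the limits of $(1-u)\sigma/N$ and $(1-t)\bar S_1/N$. Their sum is $5/4$.

Let $\mu'$ be defined like $\mu$, with $1-t$ and $1-u$ both multiplied by $1-\delta$. This keeps $\eps_n$ and replaces $b$ by $b/\sqrt{1-\delta}$. By~\eqref{mass},
\[
\hat\E\big[e^{\delta\sum_ey_e}\big]\le(1-\delta)^{-3N/2}\,|\mu'|/|\mu|=(1-\delta)^{-5N/4}e^{o(N)} .
\]
So $\sum_ey_e\le(5/4+\eta)N$ with exponentially high probability, and both inequalities in~\eqref{len} are asymptotic equalities.

\emph{Step 3: fixing the size and the perimeter.} Since $b$ may exceed any exponential of $N$, we must keep track of the powers of $b$. The weights $q_\pm(j)=u\,q(j)(1\pm b^{-1})^j$ are probability distributions, close to $q$. By~\eqref{G}, for a boundary edge and uniformly in $x$,
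\begin{equation}\label{anti}
\hat\P(\ell_e=\ell\mid\Delta_e=x)\le Cb^{-1}q_\pm^{*\ell}(x)\le Cb^{-1}\ell^{-1/2}.
\end{equation}
If $|x|\le b$ and $b^2/4\le\ell\le4b^2$, the same probability is at least $cb^{-2}$, by the local central limit theorem.

Let $\cA$ be one of the events in the statement, other than the one on $S_2$, which is void under $\P$. If $S_2=\sigma$, some boundary edge has length at least $\sigma/N\ge cb^2$. On $\cA$, the same event with $\eta/2$ holds whatever the length of this edge. We sum over the edge, condition on everything except its path, and use~\eqref{anti}. This gives
\[
\hat\E[\Psi;\cA]\le CNb^{-2}e^{-cN}.
\]

By Lemma~\ref{l:ref}, it remains to show that $\hat\E[\Psi;\cA_+]\ge b^{-2}e^{-o(N)}$. Fix a small $\eta$. With $\hat\P$-probability at least $e^{-o(N)}$, all of the following hold:
\begin{itemize}
\item $\cA_+$ occurs, $|S_1-\bar S_1|\le\eta\eps_nb^2N$ and $|S_2-\sigma|\le\eta b^2N/4$;
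\item at least $\eta N$ boundary edges have $|\Delta_e|\le b$ and $b^2\le\ell_e\le2b^2$.
\end{itemize}
Index boundary edges by their origins. At the cost of a factor $\binom N{\lfloor\eta N\rfloor}$, we may fix a set $I$ of $\lfloor\eta N\rfloor$ edges with the last property.

Now resample the lengths in $I$. To obtain $S_2=\sigma$, their sum must take a prescribed value in $[\frac12|I|b^2,3|I|b^2]$. We keep all partial sums within $b^2/8$ of the linear interpolation, and fix the last length. This has probability at least $c^{|I|}b^{-2}$ and preserves $\cA_+$. On this event $\Psi\ge ce^{-C\eta^2N}$. Letting $\eta\to0$ concludes the proof.
\end{proof}

\begin{prop}\label{p:local}
For each $K$, the ball of radius $K$ around $\rho$ in the scheme of $\m$, with its marks, converges in law to the corresponding ball of $\cT_\eps$.
\end{prop}
\begin{proof}
The root falls on a boundary edge $e$ with probability $\ell_e/\sigma$, at a uniform position. Given $\ell_e$ and $\Delta_e$, the labels along $e$ form a random walk bridge, which converges to a Brownian bridge. If $\pi$ is weighted by $y$ and the edge is then cut at a uniform point of such a bridge, the two halves have independent marks of law $\pi$.

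Apply Proposition~\ref{p:lln} to test functions that are compactly supported in the $y_e$. The limiting weight of a rooted tree pattern is given by~\eqref{tau}, with the root edge replaced by its two halves, divided by $\int\psi_*^2/w$. This is its probability under $\cT_\eps$, because the densities in Section~\ref{s:limit} telescope. The limit is a probability measure, so the convergence holds in law.
\end{proof}

\section{Main proofs}\label{s:proofs}
For a vertex $v\ne\rho$ of a rooted tree-shaped scheme, the \emph{barrier} $W_v$ is the union of the geodesic rays $\gamma_e,\xi_e$ that start at $v$ in the piece of its parent edge. There are one or two such rays. Let $\Gamma_K$ be the gluing of the pieces within depth $K$, and let $\partial_K$ be the union of the barriers at depth $K$. All further identifications involve only points of $\partial_K$. Therefore
\begin{equation}\label{loc}
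d_{\Gamma_K}(\rho,\partial_K)>2r\ \Longrightarrow\ \text{the ball of radius $r$ is the same in $\Gamma_K$ and in the full gluing.}
\end{equation}
This also applies to a finite scheme whose ball of radius $K$ is a tree.

\subsection{Bounded compactness and ends (Theorem~\ref{t:ends})}
By scaling, we may take $\kappa=1$. Each $\Gamma_K$ is a boundedly compact length space. By~\eqref{loc}, the same holds for $\BHP_{\theta,1}$ once we prove the next lemma.

\begin{lemma}\label{l:proper}
In the gluing along $\cT_\eps$, $d_{\Gamma_K}(\rho,\partial_K)\to\infty$ almost surely.
\end{lemma}
\begin{mdframed}
\textbf{Idea of the proof.} Labels alone do not force distances to grow along the tree, and a single piece may be crossed at no cost along its tail. We group the pieces into finite blocks, each of which costs a positive amount to cross, and show that cheap blocks do not percolate.
\end{mdframed}
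\begin{proof}
Call the \emph{state} of a vertex its label, its type, and the type and direction of its parent edge. We have $\cosh x\le e^{|x-x'|}\cosh x'$ and $1/\sqrt\eps>2$. So every step in $\cT_\eps$, except an interior edge ending at a boundary vertex, produces a label with density at most $2\sech^2$, whatever the initial label. Two exceptional steps cannot be consecutive. Hence there is a finite measure $\lambda$ that dominates the law of the state of any grandchild, conditionally on the state of its grandparent.

Fix $R>0$. A chain from $\rho$ of length at most $x_\rho+R$ only visits labels at least $-R$, so we restrict the barriers to these labels. Let $v\neq\rho$. From each ray of $W_v$, follow the adjacent main face down the tree, and stop at the first vertex below $v$ whose label is less than $-R$. By the domination just proved, the chance of stopping within the next four steps is bounded below. Let $C(v)$ be the subtree formed by $v$ and its descendants within distance two of these stopped paths. Its size has bounded expectation, uniformly in the state of $v$.

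Let $D(v)$ be the infimal length of a chain, in the pieces of $C(v)$, from $W_v$ to the barrier of a leaf of $C(v)$. We claim that $D(v)>0$ almost surely. Otherwise, by~\eqref{once} and compactness, there would be such a chain made only of identifications, at a constant label $x\ge-R$. By Theorem~\ref{t:BM}, passing from $\gamma_e$ to $\xi_e$ requires $x\le m_e$, and passing to the opposite side of a quadrilateral requires being at an end of its floor. The same is true for degenerate pieces. There are two cases.
\begin{itemize}
\item The chain starts at a point of $W_v$ other than $v$. Then it never is at the end of a floor. So it stays on the seams along one stopped path, and it cannot reach the last vertex of that path, whose label is less than $-R$.
\item The chain starts at $v$. Then it stays at $v$, or moves across a degenerate quadrilateral to the next vertex of a stopped path, where the adjacent slices block it.
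\end{itemize}
In neither case does it enter the piece of a leaf edge of $C(v)$. This proves the claim.

Call $v$ \emph{open} if $D(v)<\delta$. By dominated convergence, we can choose $\delta>0$ such that
\[
4\int\lambda(ds)\,\E_s\big[\,|C(v)|;\ v\text{ open}\,\big]<1,
\]
where $s$ is the state of $v$. Declare the two children of $\rho$ to be \emph{checkpoints}. The successors of a checkpoint $v$ are the grandchildren of the leaves of $C(v)$, and they are again checkpoints. By the branching property, the expected number of sequences of $j$ successive open checkpoints after a given one tends to $0$ as $j\to\infty$. So every infinite ray of the tree contains infinitely many checkpoints that are not open. By K\"onig's lemma, their minimal number on paths from $\rho$ to depth $K$, counting only those whose block $C(v)$ lies within depth $K$, tends to infinity.

A chain from $\rho$ to $\partial_K$ crosses each block on the corresponding path, from $W_v$ to the barrier of one of its leaves. Distinct blocks share no piece, so the costs add up. Thus $\liminf d_{\Gamma_K}(\rho,\partial_K)\ge x_\rho+R$. Let $R\to\infty$.
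\end{proof}

It remains to count ends. Along the root's boundary line there are infinitely many interior edges with labels in a fixed compact set. Each ends on a new boundary line with probability bounded below. So $\cT_\eps$ has infinitely many boundary lines.

Take a finite subtree $T$ containing edges of $j$ distinct boundary lines. The hole sides of these $j$ edges cut the tour around $T$ into $j$ arcs. Every tail of $T$, and every subtree hanging from $T$, belongs to one arc, and no seam joins different arcs. Each arc contains a side of $T$, and hence a tail. So removing the compact union of the pieces of $T$, without their tails, leaves at least $j$ unbounded components. Theorem~\ref{t:ends} follows.\qed

\subsection{The topological scale (Theorem~\ref{t:main} for $\kappa>0$)}
Since $a_n=\kappa_nb$, it suffices to prove that $b^{-1}\cdot Q_n\to\BHP_{\theta,1}$, where now $\theta=1/(4\eps)$.

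We use two facts on forests, established in~\cite{BMR} in the proofs of Theorems 3.4 and 3.5. Take a uniform labeled forest with $S$ trees and $n'$ edges, where $\sqrt{n'}\ll S\ll n'$. Let $1\ll b\ll\sqrt S$ and $3b^2S/(4n')\to\theta\in(0,\infty]$. Consider finitely many disjoint blocks of $\sim\frac32L_ib^2$ trees; by exchangeability their positions do not matter.
\begin{itemize}
\item If $\theta<\infty$, the numbers of edges in the blocks, divided by $\frac98b^4$, converge in law to independent hitting times of $-L_i$ by a Brownian motion with drift $-\theta$.
\item If $\theta=\infty$, the labels in these trees differ from those of their roots by $o(b)$, in probability.
\end{itemize}
By Proposition~\ref{p:lln}, in probability,
\begin{equation}\label{S}
S\sim\frac\sigma{1-4\eps_n},\qquad n'=n-S_1\sim n .
\end{equation}
By~\eqref{b}, the two facts therefore apply conditionally on the core, with $\theta=1/(4\eps)$.

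Fix $K$. By Proposition~\ref{p:local}, the widths and tilts of the pieces within depth $K$ converge. In units of $\frac32b^2$, the limiting widths are $2y/3$ and $2\eps y$. If $\eps>0$, the areas converge as well. Given all these parameters the pieces are independent and uniform. By Theorem~\ref{t:BM}, they converge jointly to the pieces of Section~\ref{s:limit}.

If $\eps=0$, the labels oscillate by $o(b)$ on each tree and on the floor of each quadrilateral. Following the arcs from two corners $c,c'$ of the same side, with labels $x,x'$, gives a path between them of length at most $x+x'-2\underline x+2$, where $\underline x$ is the minimal label between $c$ and $c'$. So quadrilaterals have diameter $o(b)$, and every vertex of a slice is within $o(b)$ of its floor. Conversely, we may cut a slice into two slices at any floor vertex. A path between the two parts meets the resulting seam, whose labels are at most that of the vertex. Hence distances along the floor agree, up to $o(b)$, with those in the tree coded by the floor labels. The pieces therefore converge to the degenerate ones.

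By Skorokhod's theorem, assume that these convergences are almost sure. The geodesics $\gamma_e,\xi_e$, parametrized by the label, then converge uniformly. By~\eqref{once}, distances in $\Gamma_K$ are minima over chains with a bounded number of jumps. So the rescaled discrete $\Gamma_K$ converges to the continuum one, together with $d_{\Gamma_K}(\rho,\partial_K)$.

Given $r$, Lemma~\ref{l:proper} lets us choose $K$ such that this distance exceeds $2r+1$ with probability close to $1$. On that event~\eqref{loc} applies in the limit and, for large $n$, to the discrete gluing. The half-line in~\eqref{glue} does not meet the ball, because a point of $\Gamma_K$ lying below all apexes belongs to $\partial_K$. This proves the convergence.\qed

\subsection{Smaller scales (Theorem~\ref{t:main} for $\kappa=0$)}
Now $a_n\ll b$. Choose integers $j$ with $a_n^2\ll j\ll b^2$. Condition on the rooted scheme of $\m$ and its marks. Let $Q'$ be a uniform \emph{planar} quadrangulation of size $n'=n-S_1$ and perimeter $2S$. It is encoded by a cycle of length $S$ carrying a uniform labeled forest with $S$ trees and $n'$ edges.

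In both encodings, consider the slice formed by the $j$ steps of the hole on either side of the root, with their trees. The $2j$ labeled trees have exactly the same law in both maps, and are independent of the steps. By Proposition~\ref{p:local}, the two edges at the root of the scheme of $\m$ have lengths of order $b^2$ and increments $O(b)$. The local central limit theorem then shows that, in both maps, the $2j$ steps are close in total variation to independent variables of law $q$. So we can couple the two slices to be equal with probability $1-o(1)$.

In both maps, this slice is attached to the rest only along its two geodesics. A path from $\rho$ to one of them must cross the seam issued from every floor vertex on that half of the floor. Its length is thus at least the label of $\rho$ minus the minimal floor label on that half, which is of order $\sqrt j\gg a_n$. Hence, for each $r$, the balls of radius $ra_n$ in $Q_n$ and $Q'$ are isometric with probability $1-o(1)$.

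By~\eqref{S} and~\eqref{param}, in probability,
\[
\sqrt{n'}\ll S\ll n',\qquad 1\ll a_n\ll\sqrt S,\qquad \frac{3a_n^2S}{4n'}\sim\theta_n\to\theta .
\]
Under these conditions, Theorems 3.3, 3.4 and 3.5 of~\cite{BMR} state that $a_n^{-1}\cdot Q'$ converges to $\BHP_\theta$ if $\theta\in[0,\infty)$, and to $\ICRT$ if $\theta=\infty$. The limit does not depend on the subsequence chosen in the usual setting. This completes the proof of Theorem~\ref{t:main}.\qed

\end{document}
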